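\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\st}{{\rm s}}
\newcommand{\un}{{\rm u}}
\newcommand{\ce}{{\rm c}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Dif}{{\rm D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cat}{\mathop{\rm cat}\nolimits}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Exact Melnikov theory for normally hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the splitting of a connection between normally hyperbolic
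invariant manifolds of a diffeomorphism without truncating in the
parameter. The connection need only be a clean intersection. On its orbit
space we construct an \emph{exact displacement}, whose zeros are the primary
heteroclinic orbits. Its first derivative is the Melnikov displacement, and
its first non-vanishing derivative is always canonical.

For Hamiltonian perturbations of symplectic maps we construct an
\emph{exact Melnikov potential} on any clean manifold of homoclinic orbits,
with compact orbit space, that return to the orbit they left. The invariant
manifold may have any dimension, and its inner dynamics is subject only to
a rate condition. It follows that homoclinic orbits survive every small
Hamiltonian perturbation, in a number bounded below by a
Lusternik--Schnirelmann category. For doubled manifolds with an arbitrary
scattering map, we prove that the Melnikov displacement always has a zero.
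\end{abstract}

\section{Introduction}

Stable and unstable manifolds that coincide are usually separated by a
perturbation, and the Poincar\'e--Melnikov method measures the separation to
first order. The method is conditional: it yields an intersection only after
a simple zero of a Melnikov function has been found. For a saddle point of
an exact symplectic map there is also an unconditional statement, which goes
back to Poincar\'e. The two manifolds are Lagrangian and their difference is
the differential of a function on a compact manifold. They therefore
intersect whatever the small perturbation may be \cite{DR97,Xia00,BDR04}.
Similar results hold for whiskered tori \cite{El94,DG00}.

Lomel\'{\i}, Meiss and Ram\'{\i}rez-Ros \cite{LMR08} put the first-order
method in canonical form. Let $f_\epsilon$ be a family of diffeomorphisms
with $\partial_\epsilon f_\epsilon=\cF_\epsilon\circ f_\epsilon$, and suppose
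that $f_0$ has a saddle connection between two compact normally hyperbolic
invariant manifolds. They proved that the \emph{Melnikov displacement}
\begin{equation}\label{eq:LMR}
\cD=\sum_{k\in\Zset}(f_0^\ast)^k\cF_0
\end{equation}
converges in the normal bundle of the connection, and that its simple zeros
give transverse intersections. For symplectic maps they obtained a potential
only when the invariant manifolds are points. Otherwise the connection is
not Lagrangian, the form $i(\cD)\omega$ is not defined on it, and they left
this case for future work.

That case is now a standard setting for Arnold diffusion. Delshams, de la
Llave and Seara \cite{DLS08} developed the symplectic perturbation theory of
the scattering map along a transverse homoclinic manifold; see also
\cite{GT17,GLS25}. Gidea and de la Llave \cite{GL18} gave a global Melnikov
theory for pendula coupled to a rotator. Capi\'nski and Zgliczy\'nski
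\cite{CZ18} obtained intersections for explicit parameter ranges. These
works start from a transverse intersection, or from a nondegenerate or
topologically essential zero. Variational methods avoid such an assumption
but use convexity \cite{Be00,Be03}. Apart from the volume argument in
codimension one, we know of no unconditional theorem for a normally
hyperbolic manifold with general inner dynamics.

Our aim is to replace \eqref{eq:LMR} by an exact object and to derive such a
theorem from it. Let $\Gamma$ be a clean intersection of the unperturbed
manifolds, possibly of lower dimension, and let $\hat\Gamma=\Gamma/f_0$. We
construct a section $D_\epsilon=\epsilon\cD+o(\epsilon)$ over $\hat\Gamma$
whose zeros are exactly the primary heteroclinic orbits
(theorem~\ref{teo:displacement}). This extends the main theorem of
\cite{LMR08} to clean intersections and to higher orders.

Our main result, theorem~\ref{teo:potential}, concerns symplectic maps. Let
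$\pi^{\un}$ and $\pi^{\st}$ send a point of the unstable or stable manifold
of $A$ to its asymptotic phase in $A$. The manifolds themselves are not
Lagrangian, but the \emph{graphs} of $\pi^\un$ and $\pi^\st$ in $M\times A$
are. Suppose that $\cF_\epsilon$ has a Hamiltonian $H_\epsilon$, that
$\pi^\un=\pi^\st=\pi$ on $\Gamma$, and that $\hat\Gamma$ is compact. Under a
rate condition, we construct a function
\begin{equation}\label{eq:intro}
S_\epsilon=\epsilon\sum_{k\in\Zset}
\left(H_0\circ f_0^k-H_0\circ f_0^k\circ\pi\right)+o(\epsilon)
\end{equation}
on $\hat\Gamma$ whose critical points are exactly the primary homoclinic
orbits with the same asymptotic phase in the past and in the future. There
are thus at least $\cat(\hat\Gamma)$ of them, even if the series vanishes
identically. For instance, $n$ pendula weakly coupled to a symplectic map of
a closed $2c$-dimensional manifold have at least $2n(c+2)$ such orbits. The
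two phases may also differ by an iterate of the inner map.

When the manifolds are doubled but the two phases are related by an
arbitrary scattering map, we prove less. The displacement $\cD$ has a zero
for every Hamiltonian perturbation, and a simple zero for an open and dense
set of them (theorem~\ref{teo:zero}).

The paper is organized as follows. The exact displacement is constructed in
\S\ref{sec:displacement} and the exact potential in \S\ref{sec:symplectic}.
Doubled manifolds are the subject of \S\ref{sec:doubled}. In
\S\ref{sec:comparison} we compare the results with earlier ones and identify
the ideas taken from them.

\section{Exact displacement}\label{sec:displacement}

\subsection{Clean connections}

Throughout, $f_\epsilon:M\to M$ is a family of diffeomorphisms that is
$C^\infty$ in both variables, with generator $\cF_\epsilon$. Let $A$ and $B$
be closed, connected, $r$-normally hyperbolic invariant manifolds of $f_0$,
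with $r\ge1$. They continue to invariant manifolds $A_\epsilon$ and
$B_\epsilon$. The sets $W^\un_\epsilon=W^\un(A_\epsilon)$ and
$W^\st_\epsilon=W^\st(B_\epsilon)$ form $C^r$ families of injectively
immersed submanifolds, whose compact pieces depend continuously on the map
\cite{HPS77}. We always give them their intrinsic topologies.

We use one result from \cite[\S2.3]{LMR08}. If
$u(\epsilon)\in W^\un_\epsilon$ and $v(\epsilon)\in W^\st_\epsilon$ are $C^1$
curves, then
\begin{equation}\label{eq:velocities}
u'(0)\equiv\sum_{k\le0}(f_0^\ast)^k\cF_0 \mod TW^\un_0\;,\qquad
v'(0)\equiv-\sum_{k\ge1}(f_0^\ast)^k\cF_0 \mod TW^\st_0\;.
\end{equation}
The series are evaluated at $u(0)$ and $v(0)$, and they converge
geometrically in the respective normal bundles.

\begin{defi}[Clean Connection]
A clean connection between $A$ and $B$ is a nonempty $f_0$-invariant $C^r$
submanifold $\Gamma$ of both $W^\un_0\setminus A$ and $W^\st_0\setminus B$
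such that $T\Gamma=TW^\un_0\cap TW^\st_0$ along $\Gamma$. Its excess bundle
is
\[
\nu=T_\Gamma M/(TW^\un_0+TW^\st_0)\;.
\]
\end{defi}

A saddle connection in the sense of \cite{LMR08} is the case
$T\Gamma=TW^\un_0=TW^\st_0$, in which $\nu$ is the normal bundle. The map
$f_0$ acts freely and properly on $W^\un_0\setminus A$. Hence the
\emph{orbit space} $\hat\Gamma=\Gamma/f_0$ is a manifold and $\nu$ descends
to it. We identify objects on $\hat\Gamma$ with invariant objects on
$\Gamma$. We assume that $\hat\Gamma$ is compact; see
remark~\ref{rem:noncompact} for the other case.

\subsection{A normal form on the orbit space}

The next lemma will be used twice, so we state it abstractly. Let $X$ be a
$C^k$ manifold, $k\ge1$, and let $F_\epsilon$ be a $C^k$ family of
diffeomorphisms of $X$. Let $P_\epsilon$ and $Q_\epsilon$ be $C^k$ families
of injectively immersed invariant submanifolds. Let $\Gamma$ be an invariant
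$C^k$ submanifold of $P_0$ and $Q_0$ with $T\Gamma=TP_0\cap TQ_0$. Assume
that $F_0$ acts on $\Gamma$ freely and properly, with compact quotient
$\hat\Gamma$.

Choose a compactly supported function $\chi$ on $\Gamma$ with
$\sum_j\chi\circ F_0^j=1$. Then $t=\sum_j j\,\chi\circ F_0^{-j}$ is a proper
function such that $t\circ F_0=t+1$.

\begin{lem}\label{lem:normalform}
There are $C^k$ vector bundles $E$, $E'$ and $N$ over $\hat\Gamma$ with the
following property. Denote by $(\gamma,a,b,n)$ the points of a thin disc
bundle in the pullback of $E\oplus E'\oplus N$ to $\Gamma$. For small
$\epsilon$ there are a $C^k$ family of sections $D_\epsilon$ of $N$, and a
$C^k$ family of local diffeomorphisms $\Phi_\epsilon$ from the disc bundle to
$X$, such that
\begin{enumerate}
\item $D_0=0$, $\Phi_0(\gamma,0,0,0)=\gamma$, and
$\Phi_\epsilon(F_0(\gamma),a,b,n)=F_\epsilon(\Phi_\epsilon(\gamma,a,b,n))$;
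\item $\Phi_\epsilon$ maps $\{b=0,\ n=D_\epsilon(\gamma)\}$ onto an open
subset of $P_\epsilon$, and $\{a=0,\ n=0\}$ onto an open subset of
$Q_\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $C^k$ manifold has a compatible smooth structure, so we may use
exponential maps and tubular neighbourhoods.

We first close up a neighbourhood of $\Gamma$. The compact piece
$\{-2\le t\le3\}$ of $\Gamma$ is embedded in $X$. On a tubular neighbourhood
of it, let $t_0$ be the extension of $t$ that is constant on the fibres, and
let $\varrho_0$ be the fibre norm. Let $\zeta$ be a smooth function of $t_0$
with values in $[0,1]$, equal to $0$ for $t_0\le2/5$ and to $1$ for
$t_0\ge3/5$. Near $\Gamma\cap\{-1/2\le t\le3/2\}$ define
\[
t=(1-\zeta)t_0+\zeta\,(t_0\circ F_0^{-1}+1)\;,\qquad
\varrho=(1-\zeta)\varrho_0+\zeta\,\varrho_0\circ F_0^{-1}\;.
\]
Then $t\circ F_0=t+1$ and $\varrho\circ F_0=\varrho$ near
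$\Gamma\cap\{|t|\le1/3\}$. Let $U=\{-1/4<t<5/4,\ \varrho<\eta\}$ with $\eta$
small. The map $F_0$ sends the end $\{t<1/4\}$ of $U$ onto the end
$\{t>3/4\}$. Gluing the ends gives a manifold $\hat X$ that contains
$\hat\Gamma$.

Next we transfer the perturbed objects to $\hat X$. The map
\[
\kappa_\epsilon(z)=
\exp_z\left(\zeta(z)\exp_z^{-1}\big(F_\epsilon(F_0^{-1}(z))\big)\right)
\]
embeds $U$ in $X$ for small $\epsilon$. It equals the identity on the first
end and $F_\epsilon\circ F_0^{-1}$ on the second. Hence
$\kappa_\epsilon\circ F_0=F_\epsilon\circ\kappa_\epsilon$ on the first end.
Consider the sheets of $\kappa_\epsilon^{-1}(P_\epsilon)$ and
$\kappa_\epsilon^{-1}(Q_\epsilon)$ that continue the sheets of $P_0$ and
$Q_0$ through $\Gamma$. By invariance, they descend to $C^k$ families of
submanifolds $\hat P_\epsilon$ and $\hat Q_\epsilon$ near $\hat\Gamma$.

We now straighten these submanifolds. Since the intersection is clean, there
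is a splitting $T\hat X=T\hat\Gamma\oplus E\oplus E'\oplus N$ along
$\hat\Gamma$ in which $E$ and $E'$ are $C^k$ bundles, $C^0$-close to
complements of $T\hat\Gamma$ in $T\hat P_0$ and $T\hat Q_0$. In the
corresponding tubular coordinates $(\gamma,a,b,n)$, the manifold
$\hat P_\epsilon$ is a graph over $(\gamma,a)$ and $\hat Q_\epsilon$ is a
graph over $(\gamma,b)$. Both graphs have small slope. Write
$b=b_\epsilon(\gamma,a)$ on the first and $a=a_\epsilon(\gamma,b)$ on the
second. We may then replace $(a,b)$ by the fibre coordinates
$(a-a_\epsilon(\gamma,b),\,b-b_\epsilon(\gamma,a))$, which gives
\[
\hat P_\epsilon=\{b=0,\ n=n^P_\epsilon(\gamma,a)\}\;,\qquad
\hat Q_\epsilon=\{a=0,\ n=n^Q_\epsilon(\gamma,b)\}\;.
\]
Finally, replace $n$ by
$n-n^P_\epsilon(\gamma,a)-n^Q_\epsilon(\gamma,b)+n^P_\epsilon(\gamma,0)$.
The manifolds take the form in (ii), with
$D_\epsilon(\gamma)=n^P_\epsilon(\gamma,0)-n^Q_\epsilon(\gamma,0)$. For
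$\epsilon=0$ both of them contain $\hat\Gamma$, so $D_0=0$.

Over $\{-1/8<t<9/8\}$ the inverse of this coordinate system lifts to $U$. We
compose the lift with $\kappa_\epsilon$ and extend the result by the
equivariance in (i). The extension is consistent because of the relation
$\kappa_\epsilon\circ F_0=F_\epsilon\circ\kappa_\epsilon$.
\end{proof}

By (ii), the differential of the coordinate $n$ at $\epsilon=0$ identifies
the excess bundle $T_\Gamma X/(TP_0+TQ_0)$ with $N$. We use this
identification from now on.

If the discs are thin and $\epsilon$ is small, then $\Phi_\epsilon$ is
injective over any prescribed compact part of $\Gamma$. Over that part, the
two sheets in (ii) meet exactly at the points $\Phi_\epsilon(\gamma,0,0,0)$
with $D_\epsilon(\gamma)=0$. We call the orbits of these points
\emph{primary}. They are the orbits that pass close to a fixed fundamental
domain of $\Gamma$ in the intrinsic topologies of both manifolds.

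In our applications $P_\epsilon$ is a copy of $W^\un_\epsilon$. The visits of
an orbit to a given compact piece of $W^\un_\epsilon\setminus A_\epsilon$
occur within a time interval of bounded length, uniformly in $\epsilon$. By
the injectivity above, different zeros on $\hat\Gamma$ therefore give
different orbits.

At a zero of $D_\epsilon$, (ii) also shows that
\begin{equation}\label{eq:transverse}
TP_\epsilon+TQ_\epsilon=TX\quad\Longleftrightarrow\quad
\Dif D_\epsilon:T_\gamma\hat\Gamma\to N_\gamma\ \text{is onto.}
\end{equation}
A zero with this property is called \emph{simple}.

\subsection{The exact displacement and its leading term}

\begin{defi}[Exact Displacement]
The exact displacement of a clean connection $\Gamma$ is the section
$D_\epsilon$ given by lemma~\ref{lem:normalform} with $X=M$,
$F_\epsilon=f_\epsilon$, $P_\epsilon=W^\un_\epsilon$,
$Q_\epsilon=W^\st_\epsilon$ and $k=r$.
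\end{defi}

The section depends on the choices made in the lemma, but its leading term
does not.

\begin{teo}\label{teo:displacement}
Let $D_\epsilon$ be the exact displacement of a clean connection.
\begin{enumerate}
\item The zeros of $D_\epsilon$ on $\hat\Gamma$ are in bijection with the
primary heteroclinic orbits of $f_\epsilon$. An orbit is transverse if and
only if its zero is simple.
\item The derivative $\partial_\epsilon D_\epsilon|_{\epsilon=0}$ is the
series $\cD$ in \eqref{eq:LMR}, summed in the excess bundle $\nu$.
\item Let $1\le j\le r$, and suppose that
$\partial^i_\epsilon D_\epsilon|_{\epsilon=0}\equiv0$ for all $i<j$. This
condition, and the section
$\cD_j=\partial^j_\epsilon D_\epsilon|_{\epsilon=0}$ of $\nu$, are
independent of all choices. If $j<r$ and $\gamma$ is a simple zero of
$\cD_j$, then $W^\un_\epsilon$ and $W^\st_\epsilon$ intersect transversely
at a point $\gamma+O(\epsilon)$ for small $\epsilon\ne0$.
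\end{enumerate}
\end{teo}

\begin{proof}
Item (i) was shown above. For the others, consider $C^j$ curves
$u(\epsilon)\in W^\un_\epsilon$ and $v(\epsilon)\in W^\st_\epsilon$ through
$\gamma\in\Gamma$ whose $(j-1)$-jets at $\epsilon=0$ agree. We call them a
\emph{test pair} of order $j$. The derivative
$w=\partial_\epsilon^j(u-v)|_{\epsilon=0}$, computed in any chart, is then a
well-defined vector of $T_\gamma M$.

Assume the condition in (iii). Test pairs exist: take
$u=\Phi_\epsilon(\gamma,0,0,D_\epsilon(\gamma))$ and
$v=\Phi_\epsilon(\gamma,0,0,0)$. For any test pair, in the coordinates
$\Phi_\epsilon$ we have $n(v)=0$ and
\[
n(u)=D_\epsilon(\gamma(\epsilon))
=\frac{\epsilon^j}{j!}\,\cD_j(\gamma)+o(\epsilon^j)
\]
for some curve $\gamma(\epsilon)\to\gamma$. Thus $\cD_j(\gamma)$ is the class
of $w$ in $\nu$. For $j=1$, this and \eqref{eq:velocities} give (ii).

A test pair of order $j$ is also a test pair of each lower order, with $w=0$.
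By induction on the order, any other exact displacement therefore satisfies
the same condition and has the same $\cD_j$.

If $j<r$, then $\epsilon^{-j}D_\epsilon$ extends to a $C^1$ family that
equals $\cD_j/j!$ at $\epsilon=0$. The implicit function theorem continues a
simple zero of $\cD_j$ to simple zeros of $D_\epsilon$, and (i) applies.
\end{proof}

\begin{cor}\label{cor:topological}
Every small perturbation of $f_0$ has a primary heteroclinic orbit if and
only if every continuous section of $\nu$ over $\hat\Gamma$ has a zero.
\end{cor}

\begin{proof}
One implication follows from (i). Conversely, let $\xi$ be a section without
zeros. Since $\hat\Gamma$ is compact, $\Gamma$ is a closed submanifold of
$M\setminus(A\cup B)$. Take a smooth vector field $\mathcal{Y}$, supported in
a fixed compact subset of $M\setminus(A\cup B)$, whose class in $\nu$ is
uniformly close to $\chi\xi$. For
$f_\epsilon=\exp(\epsilon\mathcal{Y})\circ f_0$, the series \eqref{eq:LMR}
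is close to $\xi$. Hence $D_\epsilon$ has no zeros for small $\epsilon\ne0$.
\end{proof}

\begin{remark}\label{rem:uniform}
The smallness required in lemma~\ref{lem:normalform} concerns only the
distance from $(F_\epsilon,P_\epsilon,Q_\epsilon)$ to $(F_0,P_0,Q_0)$ on
compact pieces. Item (i) of the theorem thus holds throughout a $C^r$
neighbourhood of $f_0$ that does not depend on the family.
\end{remark}

\begin{remark}\label{rem:noncompact}
If $\hat\Gamma$ is not compact, the same construction works over any
relatively compact open subset of $\hat\Gamma$, and
theorem~\ref{teo:displacement} holds there. The main theorem of
\cite{LMR08} is then the case of a saddle connection with $j=1$.
\end{remark}

\section{Symplectic maps}\label{sec:symplectic}

\subsection{Basic results}

From now on $(M,\omega)$ is symplectic, $B=A$, and $f_\epsilon$ is a family
of symplectic maps with a Hamiltonian generator:
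$i(\cF_\epsilon)\omega=\rmd H_\epsilon$ for a smooth family of functions
$H_\epsilon$. We do not assume that $\omega$ is exact.

Let $L^\st$, $L^\un$ and $L^\ce$ be the restrictions of $\Dif f_0$ to the
summands of $T_AM=E^\st\oplus E^\un\oplus TA$. We assume that there are
constants $\lambda<1<\mu$ and $r\ge3$ such that
\begin{equation}\label{eq:rates}
|L^\st|,\ |(L^\un)^{-1}|<\lambda\;,\qquad
|(L^\ce)^{\pm1}|<\mu\;,\qquad \lambda\mu^r<1\;.
\end{equation}
These inequalities persist under perturbation.

Under \eqref{eq:rates}, the strong unstable and stable manifolds of the
points of $A_\epsilon$ are the fibres of two fibrations
$\pi^{\un}_\epsilon:W^\un_\epsilon\to A_\epsilon$ and
$\pi^{\st}_\epsilon:W^\st_\epsilon\to A_\epsilon$. The fibres are
diffeomorphic to Euclidean spaces. The projections commute with
$f_\epsilon$, are $C^{r-1}$ jointly in the point and in $\epsilon$, and
depend continuously on the map in the $C^1$ topology on compact pieces. The
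orbits of $z$ and $\pi^\un_\epsilon(z)$ approach each other at the rate
$\lambda$ in the past, and those of $z$ and $\pi^\st_\epsilon(z)$ do so in
the future. For these facts see \cite{Fe77,HPS77,DLS08}.

We give $M\times M$ the form
$\Omega((v,w),(v',w'))=\omega(v,v')-\omega(w,w')$. The map
$G_\epsilon=f_\epsilon\times f_\epsilon$ preserves $\Omega$, and its
generator $\cG_\epsilon$ has the Hamiltonian
\[
K_\epsilon(z,x)=H_\epsilon(z)-H_\epsilon(x)\;.
\]
Fix $m\in\Zset$ and consider the graphs
\[
P_\epsilon=\{(z,\pi^\un_\epsilon(z)):z\in W^\un_\epsilon\}\;,\qquad
Q_\epsilon=\{(z,f_\epsilon^{-m}(\pi^\st_\epsilon(z))):z\in W^\st_\epsilon\}\;.
\]
They are invariant under $G_\epsilon$ and lie in
$X_\epsilon=M\times A_\epsilon$. Apart from points with $z\in A_\epsilon$,
their intersection consists of the homoclinic points with
\[
\pi^\st_\epsilon(z)=f_\epsilon^m(\pi^\un_\epsilon(z))\;.
\]
We say that such a point, and its orbit, has \emph{lag} $m$. An orbit of lag
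zero is asymptotic to the same orbit of $A_\epsilon$ in the past and in the
future. We omit the index $\epsilon$ when it plays no role.

The identities in the next proposition are known \cite{DLS08,GT17,GLS25}.
We include the short proof.

\begin{pro}\label{pro:lagrangian}
The manifold $A_\epsilon$ is symplectic, $\dim E^\st=\dim E^\un$, and
$\omega=(\pi_\epsilon^{\un,\st})^\ast\omega$ on $W^{\un,\st}_\epsilon$.
Consequently $P_\epsilon$ and $Q_\epsilon$ are Lagrangian submanifolds of
$(X_\epsilon,\Omega)$.
\end{pro}

\begin{proof}
If $v\in E^\st$ and $w\in E^\st\oplus TA$, then
$\omega(v,w)=\omega(\Dif f^nv,\Dif f^nw)=O(\lambda^n\mu^n)$, so
$\omega(v,w)=0$. The same holds for $E^\un$, by backward iteration. Since
$\omega$ is nondegenerate, $TA$ and $E^\st\oplus E^\un$ are symplectic, and
the isotropic bundles $E^\st$ and $E^\un$ have equal rank. We write
$\dim A=2c$ and $\dim E^\st=s$.

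The form $\omega-(\pi^\un)^\ast\omega$ on $W^\un$ is invariant, is of class
$C^1$, and vanishes at the points of $A$. It is therefore $O(\lambda^n)$ at
$f^{-n}(z)$. The map $\Dif f^{-n}$ expands $T_zW^\un$ by at most $O(\mu^n)$.
Hence the value of the form at $z$ is $O(\lambda^n\mu^{2n})$ for every $n$,
and so it is zero. The stable case is analogous.

It follows that $P$ and $Q$ are isotropic. They have dimension $2c+s$, while
$X_\epsilon$ has dimension $4c+2s$.
\end{proof}

Next we compute how the graphs move. Let $\dot p$ be the velocity of a curve
$p(\epsilon)\in P_\epsilon$, and define
$\theta^\un_\epsilon(w)=\Omega(\dot p,w)$ for
$w\in T_{p(\epsilon)}P_\epsilon$. Two such velocities at the same point
differ by a vector tangent to the isotropic manifold $P_\epsilon$. Thus
$\theta^\un_\epsilon$ is a well-defined one-form on $P_\epsilon$. We define
$\theta^\st_\epsilon$ on $Q_\epsilon$ in the same way. We also put
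\[
H^{[m]}=\sum_{j=1}^mH\circ f^j\quad(m\ge0)\;,\qquad
H^{[m]}=-\sum_{j=m+1}^0H\circ f^j\quad(m<0)\;.
\]

\begin{pro}\label{pro:primitives}
We have $\theta^\un=\rmd\varphi^\un$ on $P$ and
$\theta^\st=\rmd\varphi^\st$ on $Q$, where
\begin{align*}
\varphi^\un(z,x)&=\sum_{k\le0}\left[H(f^k(z))-H(f^k(x))\right],\\
\varphi^\st(z,x)&=H^{[m]}(x)-\sum_{k\ge1}\left[H(f^k(z))-H(f^{k+m}(x))\right].
\end{align*}
The series converge geometrically, and both functions satisfy
\begin{equation}\label{eq:cohomological}
\varphi\circ G-\varphi=K\circ G\;.
\end{equation}
\end{pro}

\begin{proof}
The terms of the series are $O(\lambda^{|k|})$. Equation
\eqref{eq:cohomological} follows by shifting the index and using
\begin{equation}\label{eq:Hm}
H^{[m]}\circ f-H^{[m]}=H\circ f^{m+1}-H\circ f\;.
\end{equation}

We prove the claim for $Q$. If $q(\epsilon,y)$ is a local $C^2$
parametrization of the family $Q_\epsilon$, then isotropy gives
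\begin{equation}\label{eq:pullback}
q^\ast\Omega=\rmd\epsilon\wedge q_\epsilon^\ast\theta^\st_\epsilon\;.
\end{equation}
The left-hand side is closed, so each $\theta^\st_\epsilon$ is closed.

The manifold $Q$ deformation retracts onto
$\Delta_m=\{(f^m(x),x):x\in A_\epsilon\}$. To compute $\theta^\st$ there,
take a curve $x(\epsilon)\in A_\epsilon$ and a vector $w\in T_xA_\epsilon$.
The terms containing $\dot x$ cancel because $f^m$ is symplectic. For
$m\ge0$ we are left with
\[
\theta^\st(\Dif f^mw,w)
=\omega\Big(\sum_{j=1}^m\Dif f^{m-j}\cF(f^j(x)),\,\Dif f^mw\Big)
=\rmd H^{[m]}(w)\;.
\]
For $m<0$ the same computation applies, with the sum replaced by
$-\sum_{j=m+1}^0$. Hence $\theta^\st$ has a primitive $\tilde\varphi$ on $Q$
that equals $H^{[m]}(x)$ on $\Delta_m$.

If a curve in the family $Q_\epsilon$ has velocity $\dot q$, then its image
under $G_\epsilon$ lies in the same family and has velocity
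$\cG\circ G+\Dif G\,\dot q$. Therefore
$G^\ast\theta^\st-\theta^\st=\rmd(K\circ G)$. Thus
$\tilde\varphi\circ G-\tilde\varphi-K\circ G$ is constant on the connected
manifold $Q$. It vanishes on $\Delta_m$ by \eqref{eq:Hm}, so $\tilde\varphi$
satisfies \eqref{eq:cohomological}.

The difference $\tilde\varphi-\varphi^\st$ is consequently invariant under
$G$. It is continuous and vanishes on the compact set $\Delta_m$, which
attracts every forward orbit in $Q$. So it vanishes everywhere.

For $P$, use $\Delta_0$ and backward orbits.
\end{proof}

\subsection{The exact Melnikov potential}

\begin{defi}[Connection of Lag $m$]\label{def:lag}
A connection of lag $m$ is a nonempty invariant $C^{r-1}$ submanifold
$\Gamma$ of both $W^\un_0\setminus A$ and $W^\st_0\setminus A$, with compact
orbit space, such that $\pi_0^\st=f_0^m\circ\pi_0^\un$ on $\Gamma$ and
\[
T\Gamma=\{v\in TW^\un_0\cap TW^\st_0:
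\Dif\pi_0^\st v=\Dif(f_0^m\circ\pi_0^\un)v\}\;.
\]
\end{defi}

The last condition says that $P_0$ and $Q_0$ intersect cleanly along the
graph of $\pi_0^\un$ over $\Gamma$. We identify this graph with $\Gamma$. Any
clean connection with compact orbit space on which $\pi^\un_0=\pi^\st_0$ is
a connection of lag zero.

Choose a $C^r$ family of diffeomorphisms $A\to A_\epsilon$ that starts at the
identity. It identifies $X_\epsilon$ with the fixed manifold $M\times A$. We
can then apply lemma~\ref{lem:normalform} to $G_\epsilon$, $P_\epsilon$ and
$Q_\epsilon$, with $k=r-1\ge2$. The resulting primary orbits will be called
the \emph{primary homoclinic orbits of lag $m$}.

\begin{teo}\label{teo:potential}
Assume \eqref{eq:rates}, and let $\Gamma$ be a connection of lag $m$. For
small $\epsilon$ there is a $C^{r-1}$ function
$S_\epsilon:\hat\Gamma\to\Rset$ with the following properties.
\begin{enumerate}
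\item The critical points of $S_\epsilon$ are in bijection with the primary
homoclinic orbits of lag $m$ of $f_\epsilon$.
\item The manifolds $W^\un_\epsilon$ and $W^\st_\epsilon$ are transverse
along the orbit of each nondegenerate critical point.
\item $S_\epsilon=\epsilon L+o(\epsilon)$ in the $C^1$ topology, where, with
$x=\pi_0^\un(z)$,
\begin{equation}\label{eq:L}
L(z)=\lim_{n\to\infty}\Big[\sum_{k=-n}^{n}H_0(f_0^k(z))
-\sum_{k=-n}^{n+m}H_0(f_0^k(x))\Big]\;.
\end{equation}
Each nondegenerate critical point of $L$ continues to a nondegenerate
critical point of $S_\epsilon$ for small $\epsilon\ne0$.
\end{enumerate}
Items (i) and (ii) hold as long as the family stays in a $C^r$ neighbourhood
of $f_0$ that does not depend on the family.
\end{teo}

\begin{proof}
In this proof $D_\epsilon$ and $\Phi_\epsilon$ refer to the pair
$P_\epsilon$, $Q_\epsilon$, and $\Phi_\epsilon$ is regarded as a map into
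$M\times M$. For $0\le u\le1$ put
\[
\psi(\epsilon,\gamma,u)=\Phi_\epsilon(\gamma,0,0,uD_\epsilon(\gamma))\;.
\]
This segment joins a point $q_\epsilon(\gamma)\in Q_\epsilon$, at $u=0$, to a
point $p_\epsilon(\gamma)\in P_\epsilon$, at $u=1$. The map $\psi$ is $C^2$,
and
\begin{equation}\label{eq:equivariant}
\psi(\epsilon,f_0(\gamma),u)=G_\epsilon(\psi(\epsilon,\gamma,u))\;.
\end{equation}

\emph{A one-form with the right zeros.} For $v\in T\Gamma$ define
\[
\beta_\epsilon(v)=\int_0^1\Omega(\partial_u\psi,\Dif_\gamma\psi\,v)\,\rmd u\;.
\]
By \eqref{eq:equivariant}, $\beta_\epsilon$ is a one-form on $\hat\Gamma$.
Since $\partial_u\psi=\partial_n\Phi_\epsilon\,D_\epsilon(\gamma)$, we have
\begin{equation}\label{eq:beta}
\beta_\epsilon=J_\epsilon D_\epsilon\;,\qquad
(J_\epsilon n)(v)=\int_0^1
\Omega(\partial_n\Phi_\epsilon\,n,\Dif_\gamma\psi\,v)\,\rmd u\;.
\end{equation}
Here $J_\epsilon:N\to T^\ast\hat\Gamma$ is a $C^1$ family of bundle maps.

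The map $J_0$ is the pairing induced by $\Omega$ between the excess bundle
and $T\Gamma$. As $P_0$ and $Q_0$ are Lagrangian in $X_0$, the symplectic
orthogonal of $TP_0+TQ_0$ is $TP_0\cap TQ_0=T\Gamma$. Thus $J_0$ is
invertible. By compactness, so is $J_\epsilon$ for all perturbations in a
neighbourhood of $f_0$; see remark~\ref{rem:uniform}. Therefore
$\beta_\epsilon$ and $D_\epsilon$ have the same zeros and the same simple
zeros.

\emph{Exactness.} Let
\[
\alpha_\epsilon(\gamma)=
\int_0^1\Omega(\partial_u\psi,\partial_\epsilon\psi)\,\rmd u\;.
\]
The integral of $\psi^\ast\Omega$ over $u$ is the one-form
$\beta_\epsilon+\alpha_\epsilon\,\rmd\epsilon$ in the variables
$(\epsilon,\gamma)$. Since $\Omega$ is closed, the homotopy formula gives
\[
\rmd(\beta_\epsilon+\alpha_\epsilon\,\rmd\epsilon)
=p^\ast\Omega-q^\ast\Omega\;.
\]
By \eqref{eq:pullback} and proposition~\ref{pro:primitives}, the right-hand
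side equals
$\rmd\epsilon\wedge\rmd_\gamma(\varphi^\un_\epsilon\circ p_\epsilon
-\varphi^\st_\epsilon\circ q_\epsilon)$. Comparing the terms that contain
$\rmd\epsilon$, we find
\begin{equation}\label{eq:derivative}
\partial_\epsilon\beta_\epsilon=\rmd_\gamma L_\epsilon\;,\qquad
L_\epsilon=\alpha_\epsilon+\varphi^\un_\epsilon\circ p_\epsilon
-\varphi^\st_\epsilon\circ q_\epsilon\;.
\end{equation}

We claim that $L_\epsilon$ is invariant under $f_0$. By
\eqref{eq:equivariant}, passing from $\gamma$ to $f_0(\gamma)$ replaces
$\partial_u\psi$ by $\Dif G\,\partial_u\psi$, and $\partial_\epsilon\psi$ by
$\cG\circ G\circ\psi+\Dif G\,\partial_\epsilon\psi$. Hence
\[
\alpha_\epsilon\circ f_0-\alpha_\epsilon
=-\int_0^1\rmd K(\Dif G\,\partial_u\psi)\,\rmd u
=-K\circ G\circ p_\epsilon+K\circ G\circ q_\epsilon\;.
\]
By \eqref{eq:cohomological}, the other two terms of $L_\epsilon$ change by
$K\circ G\circ p_\epsilon-K\circ G\circ q_\epsilon$. The changes cancel,
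which proves the claim.

We can now define a function on $\hat\Gamma$ by
\begin{equation}\label{eq:S}
S_\epsilon=\int_0^\epsilon L_e\,\rmd e\;.
\end{equation}
Since $\beta_0=0$, equation \eqref{eq:derivative} gives
$\rmd S_\epsilon=\beta_\epsilon$. This form is $C^{r-2}$, so $S_\epsilon$ is
$C^{r-1}$.

\emph{Conclusion.} The critical points of $S_\epsilon$ are the zeros of
$D_\epsilon$, which proves (i). A nondegenerate critical point is a simple
zero. There $TP_\epsilon+TQ_\epsilon=TX_\epsilon$ by \eqref{eq:transverse},
and projecting to $M$ gives (ii).

The function $L_\epsilon$ and its differential are continuous in
$(\epsilon,\gamma)$, and $\alpha_0=0$. Thus
$S_\epsilon=\epsilon L_0+o(\epsilon)$ in the $C^1$ topology, with
$L_0=\varphi_0^\un-\varphi_0^\st$. This is the function \eqref{eq:L}.
Finally, $\rmd L=J_0\,\partial_\epsilon D_\epsilon|_{\epsilon=0}$. A
nondegenerate critical point of $L$ is therefore a simple zero of the $C^1$
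family $\epsilon^{-1}D_\epsilon$ at $\epsilon=0$, and the implicit function
theorem continues it.
\end{proof}

We call $S_\epsilon$ the \emph{exact Melnikov potential}. For $m=0$,
formula \eqref{eq:L} is the series in \eqref{eq:intro}. The
Lusternik--Schnirelmann and Morse inequalities on the closed manifold
$\hat\Gamma$ give the unconditional statement announced in the introduction.

\begin{cor}\label{cor:count}
If $f_0$ satisfies \eqref{eq:rates} and has a connection $\Gamma$ of lag
$m$, then every small Hamiltonian perturbation of $f_0$ has at least
$\cat(\hat\Gamma)$ primary homoclinic orbits of lag $m$. If the
corresponding critical points are nondegenerate, their number is at least
the sum of the Betti numbers of $\hat\Gamma$ over any field.
\end{cor}

Here $\cat$ is normalized so that a point has category one.

\begin{remark}
In the nondegenerate case the topology of $\hat\Gamma$ is the only
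restriction on the number of orbits. Indeed, let $\ell$ be a Morse function
on $\hat\Gamma$. Take a smooth $H_0$, supported in a fixed compact subset of
$M\setminus A$, whose restriction to $\Gamma$ is $C^2$-close to $\chi\ell$.
Then $L$ is $C^2$-close to $\ell$. By (iii), for small $\epsilon\ne0$ there
are exactly as many primary orbits of lag $m$ as there are critical points
of $\ell$.
\end{remark}

\begin{remark}
The hypothesis that the generator is Hamiltonian cannot be omitted. A
constant torque is a symplectic perturbation of the pendulum that leaves no
primary homoclinic orbit.
\end{remark}

\subsection{Example: pendula coupled to a symplectic map}

Let $g$ be a symplectic diffeomorphism of a closed connected manifold $A$ of
dimension $2c$, with $|\Dif g^{\pm1}|<\mu$. Let $h_1,\dots,h_n$ be time-one
maps of pendula on the cylinder, whose saddles have stable multipliers less
than $\mu^{-3}$. Then
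\[
f_0=g\times h_1\times\dots\times h_n
\]
satisfies \eqref{eq:rates} with $r=3$ on the copy of $A$ where all the
pendula rest at their saddles. Both $\pi_0^\un$ and $\pi_0^\st$ are the
projection onto the first factor.

Choose one pendulum and one of its two homoclinic loops. Let $\Gamma$ be the
set where this pendulum is on the loop, with the saddle removed, and the
others are at their saddles. In the remaining factors the stable and
unstable directions are transverse. Hence $\Gamma\cong A\times\Rset$ is a
connection of lag zero, and $\hat\Gamma$ is the mapping torus of $g$.

The closed forms $\rmd t$ and $\omega|_A$ descend to $\hat\Gamma$, and
$\rmd t\wedge\omega^c$ is a volume form. The cup length of $\hat\Gamma$ is
therefore at least $c+1$, and $\cat(\hat\Gamma)\ge c+2$. The $2n$ choices of
$\Gamma$ are disjoint. We conclude that \emph{every small Hamiltonian
perturbation of $f_0$ has at least $2n(c+2)$ homoclinic orbits that are
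asymptotic to the same inner orbit in the past and in the future.}

The map $g$ may be integrable, Anosov or of mixed type. For $n\ge2$ the
invariant manifolds have codimension $n$, so the usual volume argument does
not apply.

Nonzero lags give further information. Suppose that $g$ is integrable with
nondegenerate twist on some open set, and let $T$ be a resonant torus there,
fixed pointwise by $g^m$ with $m\neq0$. The twist condition says that
$\ker(\Dif g^m-{\rm Id})$ is the tangent bundle of $T$. The product of $T$
with a loop is then a connection of lag $m$, whose orbit space is a torus of
dimension $c+1$. It yields at least $c+2$ homoclinic orbits whose asymptotic
phases are close to $T$, although $T$ itself is in general destroyed.

\section{Doubled manifolds}\label{sec:doubled}

We keep the assumptions of \S\ref{sec:symplectic} and turn to connections of
full dimension, without assuming any relation between the two phases.

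\begin{defi}[Complete Connection]
A complete connection is a homoclinic saddle connection $\Sigma$ that is open
and closed in both $W^\un_0\setminus A$ and $W^\st_0\setminus A$, and on
which $\pi_0^\un$ and $\pi_0^\st$ have connected fibres.
\end{defi}

For $s\ge2$ the condition on the fibres is automatic. For $s=1$ it means
that we consider one loop. The orbit space $\hat\Sigma$ is compact.

By proposition~\ref{pro:lagrangian}, the fibres of both projections are the
leaves of the kernel of $\omega|_\Sigma$. Hence
$\pi_0^\st=\sigma\circ\pi_0^\un$ on $\Sigma$ for a symplectic diffeomorphism
$\sigma$ of $A$ that commutes with $f_0$. This is the unperturbed
\emph{scattering map}.

\begin{cor}\label{cor:scattering}
Let $\Sigma$ be a complete connection. Suppose that for some $m$ there is a
nonempty closed $f_0$-invariant $C^{r-1}$ submanifold $Z\subset A$ on which
$\sigma=f_0^m$ and $TZ=\ker(\Dif\sigma-\Dif f_0^m)$. Then every small
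Hamiltonian perturbation has at least $\cat(\hat\Gamma)\ge2$ primary
homoclinic orbits, where $\Gamma=\Sigma\cap(\pi_0^\un)^{-1}(Z)$.
\end{cor}

\begin{proof}
The projection $\pi_0^\un$ is a submersion, so $\Gamma$ satisfies
definition~\ref{def:lag}. Its orbit space is a closed manifold of positive
dimension, and corollary~\ref{cor:count} applies.
\end{proof}

The hypothesis holds with $Z=A$ when $\sigma$ is the identity. It also holds
when $f_0^{-m}\circ\sigma$ has a fixed point and all its fixed points are
nondegenerate. In general there may be no such $Z$. We can still show that
the first-order displacement vanishes somewhere.

\begin{teo}\label{teo:zero}
Assume \eqref{eq:rates}, and let $\Sigma$ be a complete connection with any
scattering map. Then the Melnikov displacement $\cD$ has a zero for every
Hamiltonian $H_0$. It has a simple zero for an open and dense set of
$H_0\in C^\infty(M)$. For these $H_0$, the map $f_\epsilon$ has transverse
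homoclinic orbits for all small $\epsilon\ne0$.
\end{teo}

\begin{proof}
All objects in this proof are taken at $\epsilon=0$. Using
proposition~\ref{pro:primitives} with $m=0$, define a function on $\Sigma$ by
\[
L(z)=\varphi^\un(z,\pi^\un(z))-\varphi^\st(z,\pi^\st(z))\;.
\]
If $v$ is tangent to a leaf, then $\Dif\pi^\un v=\Dif\pi^\st v=0$. By
\eqref{eq:velocities} and the definition of $\theta^{\un,\st}$,
\begin{equation}\label{eq:leafwise}
\rmd L(v)=\omega(\cD,v)\;.
\end{equation}
The form $\omega$ pairs the normal bundle of $\Sigma$ nondegenerately with
the tangent spaces of the leaves. Thus the zeros of $\cD$ are the critical
points of $L$ along the leaves.

The function $L$ need not be invariant. By \eqref{eq:cohomological},
\[
L\circ f-L=\delta\circ\pi^\un\;,\qquad
\delta=H\circ f\circ\sigma-H\circ f\;.
\]
Since $\sigma$ is symplectic, $\int_A\delta\,\omega^c=0$.

Let $t:\Sigma\to\Rset$ be a proper $C^1$ function with $t\circ f=t+1$. We
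have $|L|\le C(1+|t|)$, so we may define
\[
Y(x,\tau)=\max\left\{L(z)-(t(z)-\tau)^2:z\in\Sigma,\ \pi^\un(z)=x\right\}
\]
for $x\in A$ and $\tau\in\Rset$. The maximizers stay in a compact set when
$\tau$ is bounded, and $\pi^\un$ is a surjective submersion. Hence $Y$ is
continuous. Moreover,
\begin{equation}\label{eq:Y}
Y(f(x),\tau+1)=Y(x,\tau)+\delta(x)\;.
\end{equation}

Suppose that $\cD$ has no zeros. Then $Y(x,\cdot)$ has no local maximum,
strict or not. Indeed, let $\tau_0$ be a local maximum and let $z_0$ be a
maximizer for $(x,\tau_0)$. The function
$\tau\mapsto L(z_0)-(t(z_0)-\tau)^2$ lies below $Y(x,\cdot)$ and touches it
at $\tau_0$. It therefore has a local maximum at $\tau_0$, so
$t(z_0)=\tau_0$. The penalty term then has zero differential at $z_0$, and
$z_0$ is a critical point of $L$ on its leaf. This contradicts the
supposition.

A continuous function on $\Rset$ without local maxima is either strictly
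monotone, or strictly decreasing up to a unique minimum and strictly
increasing afterwards. Let $V\subset A$ be the set of $x$ for which
$Y(x,\cdot)$ is of the second type, and let $\tau_\ast(x)$ be the point of
minimum. The set $V$ is open and $\tau_\ast$ is continuous on it. By
\eqref{eq:Y}, $V$ is invariant and $\tau_\ast\circ f=\tau_\ast+1$. The sets
$\{j\le\tau_\ast<j+1\}$, $j\in\Zset$, are thus disjoint and have equal
volume. Since $A$ has finite volume, $V$ has volume zero. Being open, it is
empty.

Consequently $Y(x,1)-Y(x,0)$ never vanishes, and it has constant sign
because $A$ is connected. However, \eqref{eq:Y} and the invariance of the
volume give
\[
\int_A\left[Y(x,1)-Y(x,0)\right]\omega^c=\int_A\delta\,\omega^c=0\;.
\]
This contradiction shows that $\cD$ has a zero $z_0$.

To prove density, add to $H_0$ the function $\eta H'$, where $H'$ is
supported in a small ball about $z_0$ and has a nondegenerate minimum at
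$z_0$. The rest of the orbit of $z_0$ stays away from this ball, and so does
$A$. Near $z_0$ the function $L$ therefore changes by exactly $\eta H'$. For
all small $\eta\ne0$, the point $z_0$ is a nondegenerate critical point on
its leaf. By \eqref{eq:leafwise} it is a simple zero of $\cD$.

To prove openness, note that $H_0\mapsto\cD$ is linear, takes values in the
$C^1$ sections over $\hat\Sigma$, and is continuous into the $C^0$ sections.
By the closed graph theorem it is continuous into the $C^1$ sections, and
simple zeros persist under $C^1$-small changes. The last claim follows from
theorem~\ref{teo:displacement}.
\end{proof}

\section{Comparison with earlier methods}\label{sec:comparison}

\subsection{General diffeomorphisms}

The first-order series \eqref{eq:velocities} are those of \cite{LMR08}.
Reducing a partially degenerate intersection to a bifurcation function is the
classical Lyapunov--Schmidt approach \cite{Pa84,Gr85}, which is used for
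normally hyperbolic manifolds in \cite{CZ18}. Higher-order Melnikov
functions are also familiar in coordinates; see for example \cite{Da96}. The
quotient of a connection by the map appears in \cite{DR97,LM00}.

Lemma~\ref{lem:normalform} combines these devices into a single invariant
section over the orbit space. This is what makes the leading term canonical
and gives the criterion of corollary~\ref{cor:topological}.

\subsection{Symplectic maps}

When $A$ is a point, the graphs $P_\epsilon$ and $Q_\epsilon$ are the
invariant manifolds themselves. Then $L$ is the potential of
\cite{DR97,LMR08}, and corollary~\ref{cor:count} is a bound of the kind
proved for twist maps by Bolotin, Delshams and Ram\'{\i}rez-Ros
\cite{BDR04}. That paper is the closest precedent for
theorem~\ref{teo:potential}. The use of a closed one-form to detect the
intersections of nearby Lagrangian submanifolds is due to Weinstein
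\cite{We73}; see also \cite{Mo78}, and \cite{Roy06} for its role in Melnikov
theory.

When $\dim A>0$, series like those in proposition~\ref{pro:primitives} were
introduced in \cite{DLS08}. There they generate the deformation of the
scattering map along a homoclinic manifold that is assumed to be transverse.
For pendula and rotators, their difference is the first-order potential of
\cite{GL18}. The new points here are to apply them to the graphs of the two
projections and to integrate them into the invariant function \eqref{eq:S},
which detects homoclinic orbits at finite $\epsilon$ without transversality.

The obstruction noted in \cite{LMR08} is avoided because the
\emph{graphs} are Lagrangian. The price is that $S_\epsilon$ sees only the
orbits of a given lag. For a complete connection, the other primary orbits
are still the zeros of the exact displacement.

In \cite{GL18} the existence of critical points of the Melnikov potential is
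derived from periodicity of the perturbation. Theorem~\ref{teo:zero} uses
only the invariant volume on $A$. On the other hand, \cite{GL18} allows
general time dependence and noncompact manifolds, which we do not treat.

\section{Conclusion and future research}

The Melnikov displacement is the first derivative of an exact invariant
section over the orbit space of a clean connection. For Hamiltonian
perturbations, the section associated with the graphs of the two asymptotic
phases is equivalent to the differential of a function. The homoclinic
intersection theorem for saddle points thereby extends to normally
hyperbolic manifolds of any dimension.

One case is not settled. Suppose that a complete connection has $s\ge2$ and
that its scattering map admits no set $Z$ as in
corollary~\ref{cor:scattering}. We have shown that the manifolds always meet
to first order, and that they intersect for an open and dense set of
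perturbation directions. We do not know whether they intersect for every
small Hamiltonian perturbation.

It would also be useful to extend theorem~\ref{teo:potential} to locally
invariant manifolds with boundary. This is needed for the billiards in
perturbed ellipsoids proposed in \cite{LMR08}.

\end{document}
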